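# Optimal quantum process tomography via a global beam and an arbitrary detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a protocol for quantum process tomography of trapped-ion gates and prove that its shot count is optimal, up to a universal constant, for every detector. With product inputs and one-qubit analysis rotations, reconstructing an $n$-qubit process to diamond-norm error $\varepsilon$ takes $\Theta(\Gamma/\varepsilon^2)$ shots, even adaptively, where $\Gamma$ is an explicit function of the detector response. It scales as $100^n$ when the ions are resolved, as $160^n/\sqrt n$ when bright ions are counted, and as $200^n$ when only the all-bright population is recorded. The same number is the exact asymptotic constant of the optimal mean squared error. For two ions in a global beam, the protocol uses half the pulses of the framework of Tinkey *et al.* and, in the worst case, asymptotically at least 14 times fewer shots. In the error model that reproduces their 3.2% identity error, a variant with two echo pulses and six reference settings has no systematic error.

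## 1. Introduction

Quantum process tomography (QPT) reconstructs the full action of a gate, so it can identify errors that a single fidelity figure conceals. It usually relies on addressing and detecting each qubit separately. Many ion traps instead have one beam that illuminates all ions and one photomultiplier tube (PMT) that collects their combined fluorescence.

Tinkey *et al.* [1] showed that this hardware suffices for QPT of a Mølmer-Sørensen (MS) gate. They addressed two ions by modulating the trapping potential [2] and recorded the probability that both were bright. Their procedure used 256 settings, 500 repetitions of each, and up to eight one-qubit pulses per shot. Laser noise and miscalibration made even the identity appear to have an error of 3.2%. Their work leaves open how much of this cost and error the hardware actually imposes.

In this paper, we determine the optimal cost for any number of ions and any detector. Section 2 reviews QPT and earlier results. Section 3 describes the protocol and its global-beam pulse sequence. Section 4 proves matching upper and lower bounds, compares the protocol with [1], and treats laser noise and addressing errors. The Appendix contains two supporting calculations. All results are analytical.

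## 2. QPT with Trapped Ions

Let $P,Q$ denote $n$-qubit Pauli strings. The support of $P$ is the set of qubits on which it is not the identity, and $|P|$ is the size of that set. A process $\mathcal E$ is described by its transfer matrix

$$R_{QP}=2^{-n}\,\mathrm{Tr}[Q\,\mathcal E(P)],$$

whose row $Q=I$ is fixed by trace preservation. We judge an estimate $\hat{\mathcal E}$ in two ways. The diamond norm $\|\hat{\mathcal E}-\mathcal E\|_\diamond$ is the largest trace-norm error in the output, over all inputs including those entangled with a reference. The squared error is

$$\mathcal L=\sum_{P,Q}(\hat R_{QP}-R_{QP})^2=4^n\sum_{j,k}|\hat\chi_{jk}-\chi_{jk}|^2,$$

where $\chi$ is the usual unit-trace process matrix. Below, $\|\cdot\|$ is the operator norm and $\mathrm{tr}$ is the trace divided by the dimension.

Riebe *et al.* performed two-ion QPT with focused beams [3], and Navon *et al.* used micromotion for addressing [4]. Baldwin *et al.* [5] and Sutherland *et al.* [6] benchmarked MS gates without individual addressing, obtaining error rates rather than a full process. Gate set tomography [7] calibrates preparation and measurement along with the gate, but in its standard form it assumes that errors in successive operations are uncorrelated.

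The optimal shot count is known when arbitrary entangled inputs and measurements are trusted. Bravo-Prieto *et al.* found it to be $\Theta(64^n/\varepsilon^2)$ without quantum memory [8]. For product inputs and resolved one-qubit measurements, the best diamond-norm guarantee for general processes that we know of is $O(n\,144^n/\varepsilon^2)$, which follows from the operator-norm bound of Surawy-Stepney *et al.* [9]. For *states*, Acharya *et al.* proved the bounds $O(10^n/\varepsilon^2)$ and $\Omega(10^n/(\sqrt n\,\varepsilon^2))$ [10]. Their upper bound applies to the Choi state of a process, but the resulting trace distance controls the diamond norm only up to a factor $2^n$.

Imperfect detection has been handled by likelihood analysis of PMT histograms [11] and by bit-flip randomization [12, 13]. We know of no earlier matching bounds for process tomography with a general detector.

We borrow several ideas. Tetrahedral designs and their products are established in state tomography [14, 15]. Gill and Massar combined a bound on total Fisher information with the van Trees inequality [16]. Random Pauli perturbations controlled by the matrix inequality of [17] appear in [10].

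## 3. Protocol

Fluorescence detection projects the ions onto a string $x\in\{\pm1\}^n$, with $+1$ for the bright state $|S\rangle$. A *detector* is any known distribution $W(y|x)$ of a discrete record $y$. For example, $y$ may be a camera image or a raw photon count, and $W$ may include background light, unequal collection efficiencies and crosstalk.

For a set $A$ of ions, put $x_A=\prod_{j\in A}x_j$. Taking $x$ uniformly distributed, define

$$p_0(y)=2^{-n}\sum_xW(y|x),\qquad h_A(y)=\mathbb E[x_A\,|\,y],\qquad \eta_A=\sum_yp_0(y)h_A(y)^2 .$$

Thus $|h_A|\le1$, and $\eta_A\in[0,1]$ measures how well the record reveals the parity of $A$. We write $h_Q$ and $\eta_Q$ when $A$ is the support of $Q$. The cost of tomography will be governed by

$$\boxed{\;\Gamma=10^n\sum_{A\neq\emptyset}\frac{9^{|A|}}{\eta_A}\;}\tag{1}$$

A *shot* prepares ion $j$ with unit Bloch vector $\mathbf a_j$, applies $\mathcal E$, rotates a unit axis $\mathbf b_j$ onto the bright state, and records $y$. A *protocol* consists of $N$ shots and any estimator. Its settings may be random and may depend on all earlier records.

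Let $a_P$ be the product, over the support of $P$, of the components of the $\mathbf a_j$ selected by $P$. Define $b_Q$ in the same way. The Fourier expansion $W(y|x)=p_0(y)\sum_Ah_A(y)x_A$ gives

$$p(y|a,b)=p_0(y)\Big[1+\sum_{Q\ne I}\sum_P h_Q(y)\,b_Q\,R_{QP}\,a_P\Big].\tag{2}$$

If some $\eta_A$ vanishes, the corresponding rows of $R$ do not affect the data. We therefore assume $\Gamma<\infty$.

Our *tetrahedral protocol* takes every $\mathbf a_j$ and $\mathbf b_j$ from

$$\{(1,1,1),\,(1,-1,-1),\,(-1,1,-1),\,(-1,-1,1)\}/\sqrt3$$

and repeats each of the $16^n$ settings equally often. These vectors satisfy

$$a_P^2=3^{-|P|},\qquad 4^{-n}\sum_aa_Pa_{P'}=3^{-|P|}\delta_{PP'}.\tag{3}$$

For $Q\neq I$, the estimate is a direct average of the raw records:

$$\hat R_{QP}=\frac{3^{|P|+|Q|}}{N\eta_Q}\sum_{\text{shots}}a_P\,b_Q\,h_Q(y).\tag{4}$$

For two ions, a global beam realizes every setting with a single scaled potential. Choose the scaling to give a differential optical phase $\delta_0=\arccos(-1/3)$, the angle between distinct vertices. This is smaller than the phase $\pi$ used in [1].

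If $\mathbf a_1=\mathbf a_2$, one pulse in the nominal potential prepares the input. Otherwise, let $\mathbf u$ and $\mathbf v$ be the unit vectors along $\mathbf a_1+\mathbf a_2$ and $\mathbf a_1-\mathbf a_2$. Some global pulse $O$ takes $\hat{\mathbf z}$ to $\mathbf w=\mathbf u\times\mathbf v$. The vectors $O^{-1}\mathbf a_{1,2}$ then lie on the equator at azimuths $\alpha\pm\delta_0/2$, for some $\alpha$. The sequence is:

1. Scale the potential.
2. Apply an *outer* $\pi/2$ pulse, with its phase chosen to produce these two azimuths.
3. Restore the potential.
4. Apply the *inner* pulse $O$.

If the differential phase has the opposite sign, use $-\mathbf w$ instead. The analysis rotation is the inverse of the sequence that prepares $(\mathbf b_1,\mathbf b_2)$. A shot therefore contains at most four one-qubit pulses and four potential changes, compared with eight of each in [1].

For more ions, two $\pi/2$ pulses per side suffice if the electrodes can set each optical phase independently. Otherwise longer sequences such as those of [2] are needed. Theorem 1 does not depend on how the rotations are made.

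## 4. QPT Results and Analysis

**Theorem 1.** *There are universal constants $c_1,c_2,\varepsilon_0>0$ such that the following hold for every $n$ and every detector with $\Gamma<\infty$.*

*(a) For every process, the estimate (4) is unbiased and $\mathbb E\mathcal L\le\Gamma/N$. If $N\ge\Gamma$, then also $\mathbb E\|\hat{\mathcal E}-\mathcal E\|_\diamond^2\le c_1\Gamma/N$.*

*(b) Let $\varepsilon\le\varepsilon_0$. Any protocol that achieves $\|\hat{\mathcal E}-\mathcal E\|_\diamond\le\varepsilon$ with probability at least $2/3$ for every process has $N\ge c_2\Gamma/\varepsilon^2$.*

*(c) As $N\to\infty$, the smallest worst-case value of $\mathbb E\mathcal L$ over all protocols is $(1+o(1))\,\Gamma/N$.*

By Markov's inequality, the optimal shot count is thus $\Theta(\Gamma/\varepsilon^2)$. Rounding $N$ up to a multiple of $16^n$ is harmless because $\Gamma\ge16^n$. Replacing $\hat{\mathcal E}$ by the nearest physical process at most doubles its diamond-norm error.

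Both bounds use the following lemma, proved in the Appendix. Its uniformity in $\nu$ is what lets us treat arbitrary detectors without losing a factor of $n$.

**Lemma 2.** *Let $\mu(P)=3^{|P|}/10^n$, let $\nu$ be any probability distribution on $n$-qubit Pauli strings, and let $g_{QP}$ be independent standard Gaussians. There is a universal $\kappa\ge1$ such that*

$$\mathbb E\Big\|\sum_{P,Q}\sqrt{\mu(P)\nu(Q)}\;g_{QP}\,P\otimes Q\Big\|^2\le\kappa^2 .$$

### 4.1 Accuracy of the Tetrahedral Protocol

Substituting (2) into (4) and using (3) gives $\mathbb E\hat R_{QP}=R_{QP}$. For each input, the average of (2) over $b$ is $p_0(y)$. Since $a_P^2b_Q^2$ is constant,

$$\mathrm{Var}\,\hat R_{QP}\le s_{QP}^2:=\frac{3^{|P|+|Q|}}{N\eta_Q},\qquad \sum_{Q\ne I}\sum_Ps_{QP}^2=\frac\Gamma N.\tag{5}$$

This proves the first statement of (a).

For the diamond norm, put $B_Q=\sum_P(\hat R_{QP}-R_{QP})P$. The norm is attained on a pure input $(\rho^{1/2}\otimes I)\sum_i|ii\rangle$, for some density matrix $\rho$. The error in the output is then

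$$(\rho^{1/2}\otimes I)\cdot2^{-n}\sum_QB_Q^T\rho^{1/2}\otimes Q .$$

The two factors have squared Hilbert-Schmidt norms $2^n$ and $2^{-n}\sum_Q\mathrm{Tr}[\rho(B_Q^T)^2]$. Hölder's inequality gives

$$\|\hat{\mathcal E}-\mathcal E\|_\diamond^2\le\sum_{Q\ne I}\|B_Q\|^2.\tag{6}$$

Fix $Q$ and put $V=3^{|Q|}/\eta_Q$. For shot $i$, with input $a(i)$, let $z_i=Vb_Qh_Q(y)$. Then

$$B_Q=\frac1N\sum_i(z_i-\mathbb Ez_i)D_{a(i)},\qquad D_a=\sum_P3^{|P|}a_PP .$$

Let $t_a$ be the sum of $z_i^2$ over shots with input $a$. Its terms are independent and lie in $[0,V/\eta_Q]$, and $\mathbb Et_a=VN/4^n$. The inequality $e^t\le1+(e-1)t$ on $[0,1]$ gives

$$\mathbb E\,e^{t_a\eta_Q/V}\le e^{(e-1)N\eta_Q/4^n}.$$

Summing over the $4^n$ inputs and applying Jensen's inequality yields

$$\mathbb E\max_at_a\le\frac{V}{\eta_Q}\,n\ln4+(e-1)\frac{VN}{4^n}\le\frac{eVN}{4^n}.$$

The last step uses $N\ge\Gamma\ge10^n/\eta_Q$.

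We now apply three standard comparisons [18]. Replacing the centered variables by $z_i$ times independent random signs costs a factor 4 in the mean squared norm. Replacing the signs by standard Gaussians costs a factor $\pi/2$. Conditional on the data, the sum is then distributed as $\sum_a\sqrt{t_a}\,g_aD_a$, and the contraction principle lets us replace each $t_a$ by the maximum. Hence

$$\mathbb E\|B_Q\|^2\le\frac{2\pi}{N^2}\;\mathbb E\max_at_a\;\;\mathbb E\Big\|\sum_ag_aD_a\Big\|^2 .$$

By (3), the Pauli coefficients of $\sum_ag_aD_a$ are independent Gaussians with variances $40^n\mu(P)$. Lemma 2, with $\nu$ concentrated on $I$, bounds the last factor by $40^n\kappa^2$. Therefore $\mathbb E\|B_Q\|^2\le2\pi e\kappa^2\,10^nV/N$. Summing in (6) proves (a) with $c_1=2\pi e\kappa^2$. ∎

### 4.2 Limits on All Protocols

Take as parameters $\theta_{QP}=R_{QP}$ for $Q\ne I$. The normalized Choi state is

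$$\frac{I+H(\theta)}{4^n},\qquad H(\theta)=\sum_{Q\neq I}\sum_P\theta_{QP}\,P^T\otimes Q .$$

For $r<1$, let $\mathcal K_r$ be the set of parameters with $\|H(\theta)\|\le r$. Each is a physical process, and it stays completely positive when $1-r$ times the fully depolarizing process is subtracted. Thus $p(y|a,b)\ge(1-r)p_0(y)$ on $\mathcal K_r$.

**Information in the data.** By (2), one shot carries Fisher information at most $a_P^2b_Q^2\eta_Q/(1-r)$ about $\theta_{QP}$. Group the parameters into blocks according to the supports $A'$ of $P$ and $A$ of $Q$. A block has $3^{|A|+|A'|}$ members, all with the same $s_{QP}$, and $\sum a_P^2b_Q^2=1$ over the block for every setting.

The total Fisher information $\mathcal I_{QP}$ is the sum of the expected conditional informations of the shots. Even for an adaptive protocol, therefore,

$$\text{block average of }\mathcal I_{QP}\le\frac1{(1-r)s_{QP}^2}.\tag{7}$$

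**A prior on physical processes.** Fix $\lambda\ge1$, put $\sigma^2=\Gamma/N$ and $r=2\kappa\lambda\sigma$, and suppose $r<1$. Write $\theta_{QP}=\lambda s_{QP}g_{QP}$. We have $s_{QP}^2=\sigma^2\mu(P)\nu(Q)$ for a probability distribution $\nu$, and $P^T=\pm P$. For standard Gaussian $g$, Lemma 2 thus gives $\mathbb E_g\|H\|\le r/2$.

Let $f=\max(0,\,1-\|H\|/r)$, and take the prior density proportional to $f^2$ times the Gaussian density. It is Lipschitz and supported on $\mathcal K_r$. Moreover,

$$\mathbb E_gf^2\ge(\mathbb E_gf)^2\ge\tfrac14,\qquad \Big|\frac{\partial f}{\partial g_{QP}}\Big|\le\frac{\lambda s_{QP}}r\le\tfrac12 .$$

Its Fisher information in the coordinate $\theta_{QP}$ is therefore

$$\mathcal J_{QP}=\frac{\mathbb E_g\,(2\,\partial f/\partial g_{QP}-g_{QP}f)^2}{\lambda^2s_{QP}^2\,\mathbb E_gf^2}\le\frac{16}{\lambda^2s_{QP}^2}.$$

The van Trees inequality [19] states that every estimator satisfies $\mathbb E(\hat\theta_{QP}-\theta_{QP})^2\ge1/(\mathbb E\mathcal I_{QP}+\mathcal J_{QP})$, where the expectations include the prior. We sum it, using (7) and the convexity of $1/t$ within each block:

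$$\mathbb E\mathcal L\ge\frac{\sigma^2}{(1-r)^{-1}+16/\lambda^2}.\tag{8}$$

Letting $N\to\infty$ and then $\lambda\to\infty$ gives the lower bound in (c). Part (a) gives the upper bound.

**The diamond norm.** Suppose that $N_0$ shots achieve the guarantee in (b). Run the protocol $\ell$ times and select an estimate within $2\varepsilon$ of more than half of the results. By Hoeffding's inequality, one exists and has error at most $3\varepsilon$, except with probability $e^{-\ell/18}$. Fix a universal $\ell$ that makes this probability at most $1/(576\kappa^2)$.

Add ignored shots so that $N=\max(\ell N_0,\lceil16\kappa^2\Gamma\rceil)$, and take $\lambda=1$, so that $r\le1/2$. Replace the estimate by its nearest point in $\mathcal K_r$ in diamond norm. On success, its error is at most $6\varepsilon$. In all cases,

$$\mathcal L=\mathrm{tr}(\hat H-H)^2\le\|\hat H-H\|\;\mathrm{tr}|\hat H-H|\le2r\min\big(2r,\,\|\hat{\mathcal E}-\mathcal E\|_\diamond\big),$$

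because $\mathrm{tr}|\hat H-H|$ is the trace norm of the difference of the Choi states. Combining this with (8) gives

$$\frac{\sigma^2}{18}\le12r\varepsilon+\frac{4r^2}{576\kappa^2}=24\kappa\sigma\varepsilon+\frac{\sigma^2}{36}.$$

Hence $N\ge\Gamma/(864\kappa\varepsilon)^2$. For $\varepsilon$ below a universal $\varepsilon_0$, this exceeds $\lceil16\kappa^2\Gamma\rceil$, so $N=\ell N_0$ and (b) follows. ∎

**Nearly ideal gates.** Suppose the process is known to have the form $(1-q)\,\mathcal U+q\,\mathcal E'$, where $\mathcal U$ is an ideal gate and $\mathcal E'$ is arbitrary. Put the prior on $\mathcal E'$. The derivatives of $p$ and the lower bound on $p$ each gain a factor $q$. The proof then applies with $qN$ and $\varepsilon/q$ in place of $N$ and $\varepsilon$. It gives $N=\Omega(q\Gamma/\varepsilon^2)$ for $\varepsilon\le q\varepsilon_0$, so the scaling is also optimal for an MS gate at any fixed noise level $q$.

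**Repeated gates.** Now let a shot apply the process any number $k$ of times, with known unitaries between applications, as in long-sequence tomography. On $\mathcal K_r$ we have $\sum\theta_{QP}^2\le r^2$, and every output state obeys $\|2^n\rho-I\|\le r$. The vector $a^{(j)}$ of Pauli expectations entering application $j$ therefore has norm at most 1 on each support $A'$.

The product rule gives

$$\frac{\partial p}{\partial\theta_{QP}}=p_0(y)\sum_{j=1}^k\beta_Q^{(j)}a_P^{(j)},\qquad \beta_Q^{(k)}=h_Q(y)b_Q,\qquad\beta^{(j)}=O_j^T\theta'^{\,T}\beta^{(j+1)}.$$

Here $\theta'$ omits the column $P=I$, and $O_j$ is the orthogonal matrix of the intervening unitary. Conditional Jensen's inequality and the orthonormality of the $x_A$ give $\sum_yp_0\,(\beta^{(k)}\cdot z)^2\le|z|^2$ for every vector $z$. Applying this to the columns of $\theta'$ yields $\sum_yp_0|\beta^{(j)}|^2\le r^{2(k-j)}$ for $j<k$.

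By the triangle inequality, the information in one shot, summed over input support $A'$ and output supports in any family $\mathcal A$, is at most

$$\frac1{1-r}\Big[\Big(\sum_{A\in\mathcal A}\eta_A\Big)^{1/2}+\frac r{1-r}\Big]^2 .$$

This recovers (7) as $r\to0$, so (c) holds unchanged for every detector.

Part (b) also persists for the resolved and counting detectors of Section 4.3. Take $\mathcal A$ to be a single set in the first case and all sets of one size in the second. Then $\sum_{\mathcal A}\eta_A=1$, so (7) holds on these blocks with $(1-r)^3$ in place of $1-r$. Only the constants change.

### 4.3 Detectors and the Two-Ion Comparison

A resolved detector has $y=x$, so $\eta_A=1$.

A counting detector reports the number of bright ions. By symmetry, $h_A=\binom nk^{-1}\sum_{|A'|=k}x_{A'}$ for $|A|=k$, so $\eta_A=\binom nk^{-1}$.

An all-bright detector reports only whether every ion is bright. For nonempty $A$, its two outcomes give $h_A=1$ and $h_A=-1/(2^n-1)$, so $\eta_A=1/(2^n-1)$.

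| Detector | $\Gamma$ | Large $n$ | $n=2$ |
|---|---|---|---|
| Resolved | $10^n(10^n-1)$ | $100^n$ | 9,900 |
| Counting | $10^n\sum_{k\ge1}\binom nk^29^k$ | $2\cdot160^n/\sqrt{3\pi n}$ | 11,700 |
| All-bright | $10^n(10^n-1)(2^n-1)$ | $200^n$ | 29,700 |

The middle asymptotic follows from the local limit theorem for the binomial distribution with parameter $3/4$. The first row improves the guarantee from [9] by a factor of order $n\,1.44^n$ and shows that no further improvement in order is possible. For two ions, an ideal counting PMT needs only 18% more shots than perfect imaging.

To compare with [1], we grant that experiment an ideal record of the two-ion bright population

$$P_2=\tfrac14\sum_{Q,P}b_QR_{QP}a_P,$$

with $M=N/256$ repetitions per setting. Its one-qubit directions are $\pm\hat{\mathbf z}$, $\hat{\mathbf x}$ and $\hat{\mathbf y}$, up to signs that do not affect the result. In the order $I,X,Y,Z$, their Gram matrix $F=\sum_{\mathbf a}(1,\mathbf a)(1,\mathbf a)^T$ and its inverse are

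$$F=\begin{pmatrix}4&1&1&0\\1&1&0&0\\1&0&1&0\\0&0&0&2\end{pmatrix},\qquad F^{-1}=\frac12\begin{pmatrix}1&-1&-1&0\\-1&3&1&0\\-1&1&3&0\\0&0&0&1\end{pmatrix}.$$

At the fully depolarizing process, $P_2=1/4$ for every setting. The Fisher matrix is then $\frac M3(F\otimes F)'\otimes(F\otimes F)$, where the prime deletes the row and column $II$. We have $\mathrm{Tr}(F\otimes F)^{-1}=16$, and the Schur complement formula gives

$$\mathrm{Tr}\,[(F\otimes F)']^{-1}=16-\frac{(3/4)^2}{(1/2)^2}=\frac{55}4 .$$

The Cramér-Rao bound on $\mathbb E\mathcal L$ is therefore $660/M=168{,}960/N$. By the local asymptotic minimax theorem [20], this also bounds the asymptotic worst-case error of biased estimators, including maximum likelihood.

Our protocol attains at most $11{,}700/N$ for every process. The worst-case gain is thus at least **14.4**. A factor of about 5.7 comes from the settings and a factor of about 2.5 from using the full count.

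### 4.4 Laser Noise and Addressing Errors

Tinkey *et al.* reproduce their identity error with a model of instantaneous pulses whose phases are perturbed. We use a more general version of that model. A pulse at time $t$ has phase error

$$\phi(t)=\Delta t+\phi_d(t).$$

The detuning $\Delta$ varies from shot to shot with any distribution. This includes slow drift if the shots are run in random order. The diffusion $\phi_d$ has stationary independent increments and is independent of $\Delta$. In the scaled potential, each ion has a further unknown constant phase error, which covers miscalibration of both the voltage scaling and the position phase.

The inner pulses occur at times $0$ and $T$. The gate between them may depend arbitrarily on $\Delta$ and on the increments of $\phi_d$ in $[0,T]$. The target $R$ is its average in the laser frame. We assume correct pulse areas, initialization in $|SS\rangle$, and a counting detector.

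Because $\Delta$ is shared, it correlates the preparation, gate and analysis errors. We remove this correlation with a spin echo and then calibrate the remaining errors, using the ideas of self-calibrating tomography [21] and two-ion correlation spectroscopy [22].

Place the outer preparation pulse at time $-2\tau$ and insert a global $\pi$ pulse at $-\tau$, in the nominal potential. A $\pi$ pulse of phase $\phi$ sends azimuth $\psi$ to $2\phi-\psi$, and we compensate the known reflection in the programmed settings. Just before the inner pulse, the azimuths in the laser frame are $\alpha+\xi\pm\delta/2$. Here $\delta$ is an unknown constant and

$$\xi=\text{const}+2\phi(-\tau)-\phi(-2\tau)-\phi(0).\tag{9}$$

Define $\gamma_k=\mathbb Ee^{ik\xi}$. The mirrored analysis sequence has its own $\delta,\gamma_1,\gamma_2$. Single-pulse rotations are unaffected by these errors.

**Proposition 3.** *Suppose that $\pi/2\le\delta<\pi$ and $\mathrm{Re}\,\gamma_1,\mathrm{Re}\,\gamma_2\ge5/6$ for both preparation and analysis. Then the outcome probabilities of the 256 settings and six reference settings determine $R$ exactly.*

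*Proof.* The detuning cancels in (9). The preparation, gate and analysis then depend on independent random variables. Equation (2) therefore holds after averaging, with $a_P$ and $b_Q$ replaced by their means $\bar a_P$ and $\bar b_Q$. These means depend only on the respective $\delta,\gamma_1,\gamma_2$.

For a preparation reference, choose the inner pulse to take azimuth 0 to $\hat{\mathbf z}$, and detect immediately afterwards. Given $\xi$, the outcomes $x_{1,2}$ are independent with means $\cos(\alpha+\xi\pm\delta/2)$. Hence

$$\mathbb E(x_1+x_2)=2\cos\tfrac\delta2\;\mathrm{Re}(\gamma_1e^{i\alpha}),\qquad \mathbb E\,x_1x_2=\tfrac12\cos\delta+\tfrac12\mathrm{Re}(\gamma_2e^{2i\alpha}).$$

Both $x_1+x_2$ and $x_1x_2$ are functions of the count. The settings $\alpha=0,\pi/4,\pi/2$ determine $\delta$ and $\gamma_2$ from the second signal, and then $\gamma_1$ from the first. For the analysis references, start from $|SS\rangle$ and let the inner pulse take $\hat{\mathbf z}$ to azimuth 0. The same formulas apply.

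The tomography settings give

$$\mathbb E(x_1+x_2)=\sum_{|Q|=1}\sum_P\bar b_QR_{QP}\bar a_P,\qquad \mathbb E\,x_1x_2=\sum_{|Q|=2}\sum_P\bar b_QR_{QP}\bar a_P .$$

The Appendix shows that the $16\times16$ matrices $(\bar a_P)$ and $(\bar b_Q)$ are invertible. Both linear systems thus have full column rank, and least squares recovers $R$. ∎

At the nominal parameters, this least-squares estimate is (4). The errors fitted in [1] are phase offsets of about 0.15 rad and diffusion of $0.015\ \mathrm{rad}/\sqrt{\mu\mathrm s}$ over tens of microseconds, which lie within the stated range. In this model, the reconstructed error of the identity therefore tends to zero as data accumulate.

## 5. Conclusion

The single number $\Gamma$ in (1) fixes the cost of process tomography with one-qubit rotations and a given detector. A fixed tetrahedral design attains that cost, up to a universal constant in diamond norm and with the exact asymptotic constant in mean squared error. For two ions it needs the same hardware and the same number of settings as [1], with half the pulses and a worst-case shot count that is asymptotically more than 14 times smaller.

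These are worst-case results for a known detector. Low Kraus rank, or long sequences of a nearly unitary gate, can allow cheaper estimation. Proposition 3 does not cover pulse-area errors or noise during pulses of finite length, and we have not optimized the variance that its calibration adds. An experiment would be needed to measure these remaining contributions.

## Appendix: Norm bound and invertibility of the calibrated design

**Proof of Lemma 2.** We use Corollary 2.2 and Lemma 2.5 of Bandeira *et al.* [17] in the following form. Let $G=\sum_ig_iA_i$ be a self-adjoint Gaussian matrix of dimension $D\ge2$ with $\sum_iA_i^2=I$. Let $v^2$ be the norm of the covariance matrix of its entries. Then, for a universal $C$ and all $t\ge0$,

$$\Pr\big[\|G\|>2+Cv^{1/2}(\ln D)^{3/4}+Cvt\big]\le e^{-t^2}.$$

Let $G_m=\sum_P\sqrt{3^{|P|}/10^m}\,g_PP$ on $m$ qubits. Orthogonality of Pauli strings gives $v^2=2^m(3/10)^m=0.6^m$. Integrating the tail bound gives, for $m\ge1$,

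$$(\mathbb E\|G_m\|^{2n})^{1/2n}\le2+C\,0.6^{m/4}m^{3/4}+C\,0.6^{m/2}\sqrt n.\tag{10}$$

Let $H$ be the matrix in the lemma. Wick's formula expresses $\mathbb E\,\mathrm{tr}H^{2n}$ as a sum over pairings $\pi$ of its $2n$ factors. To evaluate the term for $\pi$, draw $P\sim\mu$ and $Q\sim\nu$ independently for each pair and average the normalized trace of the product.

Every drawn string occurs twice, so the product of the $P$'s and the product of the $Q$'s are each $\pm I$. The $Q$ average therefore lies in $[-1,1]$. Since $\mu$ is a product distribution, the $P$ average is $\omega(\pi)^n$, where $\omega(\pi)\in[-1,1]$ is its one-qubit value.

Let $m$ be the largest even integer not exceeding $n$. Then

$$\mathbb E\,\mathrm{tr}H^{2n}\le\sum_\pi|\omega(\pi)|^n\le\sum_\pi\omega(\pi)^m=\mathbb E\,\mathrm{tr}\,G_m^{2n}.$$

Since $\|H\|^{2n}\le4^n\,\mathrm{tr}H^{2n}$, we obtain

$$(\mathbb E\|H\|^2)^{1/2}\le2\,(\mathbb E\|G_m\|^{2n})^{1/2n}.$$

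For $n\ge2$, this is uniformly bounded by (10), because $m\ge n-1$. For $n=1$, $G_0$ is a scalar standard Gaussian and the bound equals 2. ∎

**Invertibility in Proposition 3.** Put $c=\cos(\delta/2)$, $s=\sin(\delta/2)$ and $\gamma_k=\gamma_k'+i\gamma_k''$. A real linear combination of the sixteen $a_P$ has the form

$$f_0+\mathbf p\cdot(\mathbf a_1+\mathbf a_2)+\mathbf q\cdot(\mathbf a_1-\mathbf a_2)+\mathbf m\cdot(\mathbf a_1\times\mathbf a_2)+\mathbf a_1^T\Lambda\mathbf a_2,$$

with $\Lambda$ symmetric. We show that if its mean vanishes on all sixteen preparations, then all coefficients vanish.

For distinct vertices, the actual Bloch vectors are $c\,\mathbf u\pm s\,\mathbf v$ rotated by $\xi$ about $\mathbf w$. (The opposite orientation replaces $\xi$ by $-\xi$, which preserves the hypotheses.) Writing $\Lambda_{uv}=\mathbf u^T\Lambda\mathbf v$, the mean is

$$\begin{aligned}f_0&+2c\,\mathbf p\cdot(\gamma_1'\mathbf u+\gamma_1''\mathbf v)+2s\,\mathbf q\cdot(\gamma_1'\mathbf v-\gamma_1''\mathbf u)-2cs\,\mathbf m\cdot\mathbf w\\&+\tfrac12(\cos\delta+\gamma_2')\Lambda_{uu}+\tfrac12(\cos\delta-\gamma_2')\Lambda_{vv}+\gamma_2''\Lambda_{uv}.\end{aligned}$$

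The twelve frames arise from $\mathbf u=\hat{\mathbf x}$, $\mathbf v=(\hat{\mathbf y}+\hat{\mathbf z})/\sqrt2$ by cyclic permutations and by sign changes $(\epsilon_x,\epsilon_y,\epsilon_z)$ with product 1. The same sign changes generate the four settings with equal vertices. The parts of the mean proportional to $1,\epsilon_x,\epsilon_y,\epsilon_z$ must therefore vanish separately.

The constant part gives $3f_0+\mathrm{Tr}\Lambda=0$ for equal vertices. For distinct vertices it gives

$$f_0+\tfrac12(\cos\delta+\gamma_2')\Lambda_{xx}+\tfrac14(\cos\delta-\gamma_2')(\Lambda_{yy}+\Lambda_{zz})=0$$

and its cyclic permutations. Their sum is $3f_0+\cos\delta\,\mathrm{Tr}\Lambda=0$, so $f_0=\mathrm{Tr}\Lambda=0$. Then $(\cos\delta+3\gamma_2')\Lambda_{xx}=0$, and likewise for $y$ and $z$. The diagonal of $\Lambda$ thus vanishes.

The $\epsilon_x$ part gives $\Lambda_{yz}=-\sqrt3\,p_x$ for equal vertices. For distinct vertices it gives

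$$2c\gamma_1'p_x-2s\gamma_1''q_x+\tfrac12(\cos\delta-\gamma_2')\Lambda_{yz}=0,$$

$$2c\gamma_1''p_x+2s\gamma_1'q_x+\gamma_2''\Lambda_{yz}\pm2cs\,m_x=0,$$

with both signs occurring. Hence $m_x=0$. The remaining system for $(p_x,q_x)$ has determinant

$$4cs|\gamma_1|^2+\sqrt3\,s\,\big[\gamma_1'(\gamma_2'-\cos\delta)-2\gamma_1''\gamma_2''\big].$$

The hypotheses give $\gamma_1'(\gamma_2'-\cos\delta)\ge25/36$ and $|\gamma_1''\gamma_2''|\le11/36$, so the determinant is positive. Thus $p_x=q_x=\Lambda_{yz}=0$, and the other coefficients vanish by cyclic symmetry. The argument for the analysis axes is identical. ∎
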